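\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\title{Separating Linear Expansion and Twin-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs of bounded layered treewidth, such as planar graphs, have $O(\sqrt n)$ separators, linear strong colouring numbers, linear expansion, and bounded twin-width. Each of the first three properties implies polynomial expansion. Bonnet, Geniet, Kim, Thomass\'e and Watrigant asked whether polynomial expansion is enough to bound twin-width. We show that it is not, even when all three properties hold. For every integer $k$ we construct a graph of twin-width at least $k$ whose strong $r$-colouring number is at most $r+3$ for all $r$, and whose $n$-vertex subgraphs have treewidth at most $\sqrt n+3$ for all $n$. The construction is explicit. It also gives an elementary counterexample to the Small Conjecture, which was first refuted using geometric group theory.
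\end{abstract}

\section{Introduction}

Layered treewidth \cite{DMW17,Shahrokhi13} and row treewidth \cite{DJMMUW20,BDJMW22} describe a graph in terms of a tree and a path. Both are bounded on planar graphs, and Bose, Dujmovi\'c, Javarsineh, Morin and Wood~\cite{BDJMW22} proved that bounded layered treewidth is the strictly weaker condition. It still guarantees the sparsity that is familiar from planar graphs: an $n$-vertex graph with layered treewidth $k$ has treewidth less than $2\sqrt{kn}$ \cite{DMW17}, and has strong $r$-colouring number at most $k(2r+1)$ \cite{vdHW18}. Definitions are in Section~\ref{Definitions}.

Polynomial expansion is the general form of this kind of sparsity. Dvo\v{r}\'ak and Norin~\cite{DN16} proved that a subgraph-closed class has polynomial expansion if and only if it has strongly sublinear separators. A basic problem about these classes is whether small separators force any global structure.

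Twin-width, introduced by Bonnet, Kim, Thomass\'e and Watrigant~\cite{TW1}, is a natural candidate for such a structure. It is bounded on proper minor-closed classes~\cite{TW1}, on classes of bounded row treewidth, queue-number or stack-number~\cite{TW2}, and on classes of bounded layered treewidth (Observation~\ref{ltw-tww}). Given a witness of bounded twin-width, first-order model checking takes linear time~\cite{TW1}. Moreover, classes of bounded twin-width are small~\cite{TW2}, as are classes with polynomial expansion~\cite{DN10}. So the counting argument that shows cubic graphs have unbounded twin-width does not apply to a class with polynomial expansion. Bonnet, Geniet, Kim, Thomass\'e and Watrigant~\cite{TW2} asked whether every class with polynomial expansion has bounded twin-width. We show that this fails even for graphs whose separators and strong colouring numbers obey the bounds known for planar graphs.

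\begin{thm}\label{main}
For each $k\in\N$ there is a graph $G$ with twin-width at least $k$, such that $\scol_r(G)\le r+3$ for all $r\in\N$, and every $n$-vertex subgraph of $G$ has treewidth at most $\sqrt n+3$.
\end{thm}

Section~\ref{Separating} contains the proof. Section~\ref{Small} deduces the following statement about graph classes.

\begin{thm}\label{class}
There is a subgraph-closed class with linear expansion, $O(\sqrt n)$ separators, and unbounded twin-width.
\end{thm}

The Small Conjecture~\cite{TW2} asserted that every small hereditary class has bounded twin-width, and would have implied a positive answer to the above question. Bonnet, Geniet, Tessera and Thomass\'e~\cite{TW7} refuted it by embedding suitable bounded-degree graphs in a Cayley graph. Their result did not settle the case of polynomial expansion. Theorem~\ref{class} gives another counterexample, with a proof that needs nothing beyond Hoeffding's inequality.

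Two ingredients of the proof have precedents. Subdivided graphs of bounded treewidth, built by recursively attaching many copies of a graph to common vertices, give lower bounds on weak colouring numbers~\cite{GKRSS18}, centred colourings~\cite{DJPPP20} and row treewidth~\cite{BDJMW22}. Counting short walks in a quotient graph is how the twin-width of subdivided cliques is bounded from below in~\cite{TW2}. The new ingredient is an operation, called stretching, that increases distances like a long subdivision but reduces twin-width no more than a short subdivision can.

\section{Definitions}\label{Definitions}

All graphs are finite and simple, and logarithms are binary. The length of a path is its number of edges.

\subsection*{Colouring Numbers and Expansion}

Fix an ordering of the vertices of a graph $G$. A vertex $u$ is \emph{strongly $r$-reachable} from $v$ if $u=v$, or $u$ precedes $v$ and some $vu$-path of length at most $r$ has all its internal vertices after $v$. The \emph{strong $r$-colouring number} $\scol_r(G)$ is the minimum, over all orderings, of the maximum number of vertices that are strongly $r$-reachable from one vertex. It is well known that $\scol_\infty(G)=\tw(G)+1$, where $\tw$ denotes treewidth.

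Let $\nabla_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over the graphs $H$ obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. A class has \emph{polynomial} (or \emph{linear}) \emph{expansion} if $\nabla_r$ is bounded on the class by a polynomial (or linear) function of $r$. Zhu~\cite{Zhu09} proved that $\nabla_r(G)\le\scol_{4r+1}(G)$. A subgraph-closed class has \emph{$f(n)$ separators} if each of its $n$-vertex graphs has a set of at most $f(n)$ vertices whose deletion leaves components with at most $2n/3$ vertices. Every graph $G$ has such a set of size at most $\tw(G)+1$.

\subsection*{Twin-Width}

A \emph{contraction sequence} of $G$ is a sequence of partitions of $V(G)$ that starts with the partition into singletons, merges two parts at each step, and ends with one part. We refer to positions in the sequence as \emph{times}. For a partition $\PP$, the \emph{quotient} $G/\PP$ has the parts as vertices, two parts being adjacent if some edge of $G$ joins them. An edge $PQ$ of the quotient is \emph{red} if some vertex of $P$ is not adjacent to some vertex of $Q$. The \emph{twin-width} $\tww(G)$ is the minimum $d$ such that, in some contraction sequence of $G$, every part is at all times incident with at most $d$ red edges.

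The following variant is more convenient for sparse graphs. A part is \emph{big} if it has at least two vertices. A contraction sequence is \emph{$b$-tame} if, at all times, every big part has degree less than $2^b$ in the quotient. Here $b\ge2$ is an integer. A graph is \emph{$b$-wild} if it has no $b$-tame contraction sequence.

\begin{obs}\label{wild-tww}
Every $b$-wild graph with no $4$-cycle has twin-width at least $2^b-1$.
\end{obs}

\begin{proof}
Any two vertices have at most one common neighbour. So at most one quotient edge incident with a big part is not red.
\end{proof}

\subsection*{Layered Treewidth}

A \emph{layering} of $G$ is an ordered partition of $V(G)$ in which each edge lies within one layer or between consecutive layers. The \emph{layered treewidth} of $G$ is the least $k$ for which there are a layering and a tree-decomposition of $G$ such that no bag shares more than $k$ vertices with a layer. The next observation is routine, and is included only for comparison with Theorem~\ref{main}.

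\begin{obs}\label{ltw-tww}
Every graph with layered treewidth $k$ has twin-width at most $2^{3k+3}$.
\end{obs}

\begin{proof}
Take a suitable layering and tree-decomposition $(B_x:x\in V(T))$. We may assume that $T$ is rooted and each node has at most two children. Let $U_x$ be the set of vertices that appear only in the bags of $x$ and its descendants. Partition $U_x$ according to layer and neighbourhood outside $U_x$, and call this partition $\PP_x$. These neighbourhoods lie in $B_x$, so $\PP_x$ has at most $2^{3k}$ parts in each layer.

Process the nodes from the leaves up. On reaching $x$, the current partition of $U_x$ refines $\PP_x$ and has at most $2^{3k+1}+k$ parts in each layer. Merge parts until $\PP_x$ is obtained. No red edge leaves $U_x$, so the red degree is at most $3(2^{3k+1}+k)\le2^{3k+3}$. After the root is processed, the parts are the layers, which we merge in order.
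\end{proof}

\section{Separating Linear Expansion and Twin-Width}\label{Separating}

We prove Theorem~\ref{main} by repeatedly stretching a complete graph. Stretching turns a graph $H$ into a graph $G$, and involves two lengths, $2L$ and $\ell$. For twin-width, $G$ behaves as if each edge of $H$ had become a path of length $2L$ (Lemma~\ref{StretchWild}). For colouring numbers, up to an additive error, $G$ behaves as if each edge had become a path of length $\ell$ (Lemma~\ref{StretchSpread}). The point is that $\ell$ can exceed $2L$.

Here is the reason for the gain. Suppose a vertex $z$ has one neighbour for each way of choosing one vertex from each of many pairs, and that this neighbour is joined to its chosen vertices by paths of length $L$. The two vertices in a pair are at distance $2L+2$. But once $z$ is in a big part, a tame sequence must have merged some neighbours of $z$. Then some pair is at distance $2L$ in the quotient. We do not know which pair this is, so the construction exploits every pair in turn.

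\subsection{Stretching}

A \emph{scheme} consists of an integer $b\ge2$, positive integers $L$, $D$, $\lambda_0,\dots,\lambda_{D-1}$ and $h_0,\dots,h_D$, and a nondecreasing sequence $(\ell_n:n\in\mathbb Z,\ n<D)$ of positive reals. Writing $\rho_n:=\lambda_0+\dots+\lambda_n$, we require that:
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item $h_{n+1}\le h_n+1$ for $0\le n<D$, and $h_D=1$;
\item $2^{h_n}\ge 8b\rho_n(n+1)^4$ for $0\le n<D$; and
\item $\ell_n\le 2L$ for $n<0$, and $\ell_n\le2\min\{L+\rho_n,\ \ell_{n-h_n}\}$ for $0\le n<D$.
\end{enumerate}
For $0\le n\le D$, a \emph{window of depth $n$} is the set of all $2^{h_n}$ binary words of length $h_0+n$ with a given prefix of length $h_0+n-h_n$. There is one window of depth $0$, and each window of depth $D$ is a pair $\{x0,x1\}$. If $W$ has depth $n<D$, then by (S1) the set $W^+:=\{x0,x1:x\in W\}$ is partitioned into windows of depth $n+1$. These are the \emph{children} of $W$.

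A \emph{gadget} is a graph $J$ with a stack of windows. Each word in these windows names a vertex of $J$. Each window $W$ on the stack of depth less than $D$ also has a vertex $z_W$, called its \emph{hub}. These words and hubs are distinct vertices, and are the \emph{terminals} of $J$. The depth of a terminal is the depth of its window. All other vertices are \emph{interior}. A \emph{$J$-path} is a path between two distinct terminals whose internal vertices are interior.

Let $H$ be a connected graph with at least one edge. We define a sequence of gadgets. The first has only the window $W_0$ of depth $0$ on its stack. It is a subdivided star, whose \emph{centre} is joined to $z_{W_0}$ by a path of length $\lambda_0$, and to each word of $W_0$ by a path of length $L$, called a \emph{leg}. In later gadgets, copies of the centre and of the legs are also called centres and legs.

Given a gadget $J$ with nonempty stack, let $W$ be the top window, and let $n$ be its depth. Let $R$ be the set of terminals that belong to the other windows, including their hubs. The next gadget is obtained by one of two steps.

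\medskip\noindent\textbf{Doubling ($n<D$).}
For each function $f:W\to\{0,1\}$ take a copy $J_f$ of $J$, and rename each $x\in W$ in this copy as the word $xf(x)$. Identify terminals with the same name. Thus all copies share $R\cup\{z_W\}$, and each word in $W^+$ lies in half of the copies. For each child $W'$ of $W$, add a hub $z_{W'}$, joined to $z_W$ by a new path of length $\lambda_{n+1}$. Replace $W$ on top of the stack by its children, so that $z_W$ becomes interior. Call the result $J'$. The next gadget consists of $2^{b|V(J')|}+1$ copies of $J'$ that share their terminals and are otherwise disjoint.

\medskip\noindent\textbf{Substitution ($n=D$).}
Here $W$ is a pair. Start with the vertices of $H$ and no edges. For each edge $e=uv$ of $H$, add a copy $J_e$ of $J$, and identify the two words of $W$ in $J_e$ with $u$ and $v$ respectively. All copies share $R$. Remove $W$ from the stack, so that the vertices of $H$ become interior.

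\medskip
This is a depth-first search of the tree of windows, so the stack eventually becomes empty. The final graph $G$ is the \emph{stretch} of $H$ by the scheme. Every gadget in the sequence has the following properties, which hold initially and are preserved by both steps.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item No two terminals are adjacent, and each component of the interior has a neighbour at every terminal.
\item Each centre is joined to each terminal hub of depth $n$ by a path of length $\rho_n$ whose internal vertices are interior.
\item No centre has legs to both words of a window of depth $D$.
\item For each $m\ge0$, the windows on the stack of depth greater than $m$ all descend from one window of depth $m$.
\end{enumerate}
For (P1), note that $z_W$ makes the interior of $J'$ connected, and that the interior is connected after a substitution because $H$ is connected. In particular, $G$ is connected.

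Each gadget is built from copies of the previous one, so the construction specifies a collection of copies of each gadget in $G$. A \emph{copy} always means one of these. An interior vertex of a copy has all its neighbours in that copy.

\subsection{Stretching Keeps Twin-Width Large}

\begin{lem}\label{StretchWild}
If $H$ is $2Lb$-wild, then its stretch $G$ is $b$-wild.
\end{lem}

\begin{proof}
Suppose that $G$ has a $b$-tame contraction sequence. At a given time, call a part \emph{light} if it has degree less than $2^b$ in the quotient. Big parts are light, and hence so is every part that contains a vertex of degree $2$. Say a part $Q$ is \emph{$s$-accessible} from a part $P$ if the quotient has a path of length at most $s$ from $P$ to $Q$ in which every part, except possibly $Q$, is light. By induction on $s$,
\begin{equation}\label{count}
\text{at most $2^{bs}$ parts are $s$-accessible from any given part.}
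\end{equation}

Let $\delta_n:=\frac1{4(n+1)^2}$ and $p_n:=1-\delta_0-\dots-\delta_{n-1}$. So $p_0=1$ and $p_n>1-\frac{\pi^2}{24}>\frac12$. Consider a copy of a gadget. A part $P$ \emph{touches} a word $x$ of this copy if $P$ contains a centre of the copy that has a leg to $x$. A window $W$ of depth $n$ is \emph{hit} in the copy if some part touches at least $p_n|W|$ of its words. Since parts only grow, a window that is hit remains hit. We prove the following for each gadget with nonempty stack, by induction along the construction.
\begin{quote}
$(\star)$\quad In each copy of the gadget, whenever some terminal lies in a big part, some window on the stack is hit.
\end{quote}
In the first gadget, the part containing the centre hits $W_0$. Now assume that $(\star)$ holds for $J$, and define $W$, $n$ and $R$ as in the construction.

\medskip\noindent\emph{Doubling.}
Consider a copy of the next gadget, at a time when one of its terminals $a$ lies in a big part $A$. We first claim that in one of its copies of $J'$, every interior vertex lies in a big part. Otherwise, by (P1), each of these copies has a path from $a$ through its interior to a vertex that forms a singleton part. The first singleton part on this path is $|V(J')|$-accessible from $A$. Different copies give different singletons, which contradicts \eqref{count}.

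Fix such a copy of $J'$. Its vertex $z_W$ lies in a big part and is a terminal of each $J_f$. So by $(\star)$, each $J_f$ has a hit window. If one of these windows is not $W$, then it is also a hit window of the next gadget, and we are done. Thus we may assume that
\begin{equation}\label{everyf}
\text{for each $f$, some part touches at least $p_n|W|$ of the words $xf(x)$ with $x\in W$.}
\end{equation}
Here and below, touching refers to the fixed copy of $J'$.

Let $\mathcal C$ be the set of parts that contain a centre of this copy. By (P2), each of them is $\rho_n$-accessible from the part containing $z_W$. So $|\mathcal C|\le2^{b\rho_n}$. Suppose that every $P\in\mathcal C$ touches fewer than $p_{n+1}|W^+|$ words of $W^+$. Choose $f$ uniformly at random. For fixed $P$, the number of $x\in W$ such that $P$ touches $xf(x)$ is a sum of $|W|$ independent indicator variables, with mean less than $(p_n-\delta_n)|W|$. By Hoeffding's inequality~\cite{Hoeffding63} and (S2), the probability that this number is at least $p_n|W|$ is at most
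\[
\exp(-2\delta_n^2|W|)\le\exp(-b\rho_n)<2^{-b\rho_n}.
\]
The union bound over $\mathcal C$ contradicts \eqref{everyf}. Hence some part touches at least $p_{n+1}|W^+|$ words of $W^+$. Since the children of $W$ partition $W^+$, one of them is hit. This proves $(\star)$ for the next gadget.

\medskip\noindent\emph{Substitution.}
Consider a copy of the next gadget. If $R\ne\emptyset$, let $\tau$ be the first time that a vertex of $R$ lies in a big part. If $R=\emptyset$, let $\tau$ be the final time. Suppose that no window of this copy is hit at time $\tau$.

For each edge $e=uv$ of $H$, let $\tau_e\le\tau$ be the first time that a terminal of $J_e$ lies in a big part. By $(\star)$, some window of $J_e$ is hit at time $\tau_e$. By our supposition, this window is the pair $\{u,v\}$. Since $p_D>\frac12$, from time $\tau_e$ onwards some part $P_e$ touches both $u$ and $v$. By (P3), $P_e$ is big.

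Restrict the partitions to $V(H)$ and omit repetitions. This gives a contraction sequence of $H$. Consider a big part $Q\cap V(H)$ of this sequence, where $Q$ is a part of $G$. Let $e=uv$ be an edge of $H$ with $u\in Q$. Since $Q$ is big, the current time is at least $\tau_e$. Follow one leg from $u$ to $P_e$, and another from $P_e$ to $v$. Internal vertices of legs have degree $2$, so the part containing $v$ is $2L$-accessible from $Q$. So is $Q$ itself. By \eqref{count}, $Q\cap V(H)$ has degree less than $2^{2Lb}$ in the quotient of $H$. Thus $H$ has a $2Lb$-tame contraction sequence, contrary to hypothesis.

Therefore some window is hit at time $\tau$. If $R\ne\emptyset$, this proves $(\star)$. In the last step of the construction no window remains, and we have the desired contradiction.
\end{proof}

\subsection{Stretching Makes Colouring Numbers Small}

The following property controls colouring numbers and treewidth at once. Fix an ordering of a graph $G$. For a vertex $v$, let $C_v$ be the vertex set of the component containing $v$ in the subgraph induced by $v$ and the later vertices. Let $N_v$ be the set of vertices outside $C_v$ with a neighbour in $C_v$. A \emph{$v$-path} is a path between two distinct vertices of $N_v$ that has at least one internal vertex, and has all its internal vertices in $C_v$.

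For a nonnegative function $g$, the ordering is \emph{$g$-spread} if for each vertex $v$ and each real $r>0$, some set of at most $g(r)$ vertices of $N_v$ contains an end of every $v$-path of length at most $r$. This condition is vacuous for $r<2$. A graph is \emph{$g$-spread} if it has such an ordering.

\begin{lem}\label{SpreadBounds}
Let $G$ be $g$-spread. Then for all $s\in\N$,
\begin{enumerate}[label=\upshape(\alph*)]
\item $\scol_s(G)\le g(2s)+2$; and
\item every $n$-vertex subgraph $G'$ of $G$ satisfies $\tw(G')\le g(2s)+n/s+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a vertex $v$, and let $X\subseteq N_v$ be the set given for $r=2s$. Any two vertices other than $v$ that are strongly $s$-reachable from $v$ are joined by a $v$-path of length at most $2s$. So at most one of them is outside $X$, which proves (a).

For (b), give $G'$ the induced ordering. For $v\in V(G')$, let $C'\subseteq C_v$ and $N'\subseteq N_v$ be the corresponding sets in $G'$. It suffices to bound $|N'|$. Suppose that $Y:=N'\setminus X$ has at least two vertices. For each $y\in Y$, take a $v$-path in $G'$ from $y$ to another vertex of $Y$. It has length more than $2s$. Let $S_y$ be the set of its first $s$ internal vertices. If two of these sets intersect, then some $v$-path of length at most $2s$ has both ends in $Y$. So they are pairwise disjoint, and $|Y|\le n/s$.
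\end{proof}

Next we bound the distances between terminals. Note that no terminal word of a gadget is a prefix of another.

\begin{lem}\label{Distance}
Let $J$ be a gadget in the construction. If the longest common prefix of two distinct terminal words has length $h_0+n$, then every $J$-path between them has length at least $\ell_n$.
\end{lem}

\begin{proof}
Such a path begins and ends with a leg, so it has length at least $2L$. By (S3), this settles the case $n<0$.

Assign height $-L$ to words, height $0$ to centres, and height $\rho_n$ to hubs of depth $n$. Interpolate along the added paths. The construction only identifies vertices of equal height, and adjacent vertices differ in height by $1$. So every path from a word to a hub of depth $n$ has length at least $L+\rho_n$.

We now use induction along the construction. Let $x$ be the common prefix, and assume $n\ge0$. At some earlier step, a window $W$ of depth $n$ that contains $x$ was doubled. Let $I$ be the gadget just before that step, and let $R$ be the set of its terminals outside $W\cup\{z_W\}$. The words in $W$ share a prefix of length $h_0+n-h_n$. So by induction, the previous paragraph and (S3), every $I$-path from $x$ to another vertex of $W\cup\{z_W\}$ has length at least
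$\min\{\ell_{n-h_n},L+\rho_n\}\ge\ell_n/2$. Hence the function
\[
\psi(v):=\max\{0,\ \ell_n/2-\dist_{I-R}(x,v)\}
\]
vanishes on $(W\cup\{z_W\})\setminus\{x\}$.

In the doubling step, define $\varphi:=(-1)^{f(x)}\psi$ on each copy of $I_f-R$, and $\varphi:=0$ on the new paths. These definitions agree on shared vertices. The function $\varphi$ is defined on all vertices outside $R$, and it changes by at most $1$ along each edge between them. It equals $\ell_n/2$ on terminal words with prefix $x0$, equals $-\ell_n/2$ on terminal words with prefix $x1$, and vanishes on all other terminals outside $R$.

Every subsequent step up to $J$ processes a descendant of $W$. In each such step, let every copy inherit $\varphi$, and put $\varphi:=0$ on new paths. This is consistent in a doubling step. It is consistent in a substitution step because both words in the pair have the same value, unless the pair is $\{x0,x1\}$. That exception does not occur, since $J$ still has terminals with prefix $x$. So $J$ has a function with the stated properties. A $J$-path between the two given words avoids $R$, and $\varphi$ differs by $\ell_n$ at its ends.
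\end{proof}

Let $\sigma$ be a nonnegative function with $\sigma(r)\ge1$ for $r\ge2$. Say the construction has \emph{overhead} $\sigma$ if for each gadget $J$ and each real $r\ge2$ there is a set $X$ of at most $\sigma(r)$ terminals such that either
\begin{enumerate}[label=(\roman*)]
\item $X$ contains no terminal of depth $D$, and $X$ contains an end of every $J$-path of length at most $r$; or
\item $X$ contains every terminal of $J$.
\end{enumerate}

\begin{lem}\label{StretchSpread}
If $H$ is $g$-spread and the construction has overhead $\sigma$, then the stretch $G$ of $H$ is $g'$-spread, where $g'(r):=\sigma(r)+g(r/\ell_{D-1})$.
\end{lem}

\begin{proof}
Order $V(G)$ as follows. The internal vertices of the added paths come last. Among the other vertices, those that became interior at a later step of the construction come first. Within one step, the vertices of each copy of $V(H)$ follow the $g$-spread ordering of $H$, and the remaining ties are broken arbitrarily. Fix a vertex $v$ and a real $r\ge2$.

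If $v$ is an internal vertex of an added path, then $|N_v|\le2$, and one vertex of $N_v$ suffices. If $v$ is a centre, then $C_v$ is the interior of a copy of the first gadget. If $v$ is a former hub, then $C_v$ is the interior of a copy of the graph $J'$ from a doubling step, and $J'$ is a subgraph of the next gadget with the same terminals. In both of these cases $N_v$ is the set of terminals, and the definition of overhead provides the required set.

It remains to consider a vertex $v$ of $H$ in a substitution step applied to a gadget $J$. Let $C_v^H$ and $N_v^H$ be the sets defined by $v$ in the ordered graph $H$. By (P1), $C_v$ consists of $C_v^H$ and the interiors of those $J_e$ for which $e$ has an end in $C_v^H$. Also $N_v=R\cup N^H_v$. Let $X$ be the set given for $J$ and $r$.

In case (i) we have $X\subseteq R$. A $v$-path with both ends outside $X$ starts with a $J_e$-path, for some $e$, between two terminals outside $X$. So it has length more than $r$.

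In case (ii) we have $|R|\le\sigma(r)$. Let $X^H\subseteq N^H_v$ be the set given by the ordering of $H$ for the length $r/\ell_{D-1}$. Consider a $v$-path with both ends outside $R\cup X^H$. It avoids $R$, so the vertices of $H$ on it form a $v$-path in $H$. This path in $H$ has more than $r/\ell_{D-1}$ edges. By Lemma~\ref{Distance}, each of them corresponds to at least $\ell_{D-1}$ edges of $G$. Hence $R\cup X^H$ is the required set.
\end{proof}

\subsection{Two Schemes}

The first scheme has $L=1$ and many doubling steps. It reduces the coefficient of a linear spread function to nearly $b$.

\begin{lem}\label{Deep}
Let $b\ge2^{100}$ be an integer and let $c\ge1$. If some connected graph is $2b$-wild and $(r\mapsto cr)$-spread, then some connected graph is $b$-wild and $(r\mapsto c'r)$-spread, where $c':=2^{22}\,b\log^{12}(bc)$.
\end{lem}

\begin{proof}
Let $L:=1$ and $t:=\lceil\log b\rceil$. For $n\in\mathbb Z$ let
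\[
u_n:=\sqrt{t^2+\max\{n,0\}}\qquad\text{and}\qquad \ell_n:=2^{(u_n-t)/2}.
\]
Let $D$ be the least positive integer with $\ell_{D-1}\ge c$. Then $u:=u_{D-1}\le t+2\log c+1\le2\log(bc)$. Put $h_D:=1$, and for $0\le n<D$ put
\[
\lambda_n:=\lceil\ell_n\rceil\qquad\text{and}\qquad h_n:=\big\lceil t+\log\ell_n+10\log u_n+4\big\rceil .
\]

We check that this is a scheme. Since $0\le u_{n+1}-u_n\le\frac1{2t}$, the expression inside the ceiling in $h_n$ is nondecreasing and grows by less than $1$ at each step. This gives (S1). Since $\rho_n\le2(n+1)\ell_n$ and $u_n^2\ge n+1$,
\[
2^{h_n}\ge16\,b\,\ell_n(n+1)^5\ge8b\rho_n(n+1)^4,
\]
which is (S2). Since $u_n\ge t\ge100$, we have $h_n\le u_n+10\log u_n+5\le2u_n$. Thus $u_n-u_{n-h_n}\le h_n/u_n\le2$, and so
\begin{equation}\label{lag}
\ell_n\le2\ell_{n-h_n}.
\end{equation}
Also $\ell_n\le\rho_n$ for $n\ge0$ and $\ell_n=1$ for $n<0$. So (S3) holds.

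Now we bound the overhead. Fix a gadget $J$ and $r\ge2$. Let $m$ be the least integer in $\{0,\dots,D-1\}$ with $\ell_m>2r$, or let $m:=D$ if there is none. Then $m\ge1$ and $\ell_{m-1}\le2r$. Let $X$ be the set of terminals of depth at most $m$.

If $m=D$, then (ii) holds. Suppose that $m<D$. By (P4), any two words outside $X$ share a prefix of length $h_0+m-h_m$. By Lemma~\ref{Distance} and \eqref{lag}, every $J$-path between them has length at least $\ell_m/2>r$. Every $J$-path from a hub of depth $n>m$ has length at least $\lambda_n\ge\ell_m>r$. So (i) holds.

By (P4), at most $2^{h_{n-1}+2}$ terminals have depth $n$, for each $n\ge1$. At most $2^{h_0}+1$ have depth $0$. Since $m+1\le u^2$ and $2^{h_{m-1}}\le64\,b\,\ell_{m-1}u^{10}$,
\[
|X|\le(m+1)\,2^{h_{m-1}+2}\le2^9\,b\,u^{12}r\le2^{21}\,b\log^{12}(bc)\,r .
\]
Finally, $cr/\ell_{D-1}\le r$. The result follows from Lemmas~\ref{StretchWild} and~\ref{StretchSpread}.
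\end{proof}

The second scheme has long legs and one doubling step. It gains only a factor of $1+1/L$, but it can be iterated.

\begin{lem}\label{Shallow}
Let $b\ge2$ and $L\ge4$ be integers. If some connected graph is $2Lb$-wild and $g$-spread, then some connected graph with no $4$-cycle is $b$-wild and $g'$-spread, where
\[
g'(r):=g\Big(\frac r{2L+2}\Big)+\begin{cases}0&\text{if }r<2,\\1&\text{if }2\le r\le L,\\32b&\text{if }r>L.\end{cases}
\]
\end{lem}

\begin{proof}
Take $D:=1$, $\lambda_0:=1$, $h_0:=\lceil\log(8b)\rceil$ and $h_1:=1$. Take $\ell_0:=2L+2$, and $\ell_n:=2L$ for $n<0$. This is a scheme. Each gadget $J$ has at most $2^{h_0+1}\le32b$ terminals, and every $J$-path has length more than $L$. So in the definition of overhead we may take $X=\emptyset$ when $r\le L$, and all terminals otherwise. Apply Lemmas~\ref{StretchWild} and~\ref{StretchSpread}. The edges of the stretch that are not in legs form a star forest, since each centre is adjacent to just one hub. So every cycle contains a leg, and has length more than $L\ge4$.
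\end{proof}

The case $\eps=1$ of the next result is Theorem~\ref{main}.

\begin{thm}\label{strong}
For each $k\in\N$ and $\eps\in(0,1]$ there is a graph $G$ with $\tww(G)\ge k$, such that $\scol_r(G)\le\eps r+3$ for all $r\in\N$, and every $n$-vertex subgraph of $G$ has treewidth at most $\eps\sqrt n+3$. One vertex ordering witnesses the bound on $\scol_r(G)$ for all $r$.
\end{thm}

\begin{proof}
Let $\gamma:=\eps^2/9$. Choose integers $b\ge2$ with $2^b>k$, and $L\ge128b/\gamma$. Let $m$ be a sufficiently large integer, and put $B:=b(2L)^m$.

The complete graph on $2^{4B}+2$ vertices is $4B$-wild, since the first big part has degree $2^{4B}$. It is also $(r\mapsto2^{4B}r)$-spread. By Lemma~\ref{Deep}, some connected graph is $2B$-wild and $(r\mapsto c_1r)$-spread with $c_1=O(B^{13})$. By Lemma~\ref{Deep} again, some connected graph $G_m$ is $B$-wild and $(r\mapsto c_2r)$-spread with
\[
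c_2=O(B\log^{12}B)=O\big((2L)^mm^{12}\big).
\]
Here $b$ and $L$ are fixed and $m\to\infty$. So we may choose $m$ such that $c_2\le\frac\gamma2(2L+2)^m$.

For $j=m-1,\dots,0$, apply Lemma~\ref{Shallow} to $G_{j+1}$ to obtain a $b(2L)^j$-wild graph $G_j$. Let $G:=G_0$. Then $G$ is $b$-wild and has no $4$-cycle, so $\tww(G)\ge k$ by Observation~\ref{wild-tww}.

Write $r_j:=r/(2L+2)^j$. Summing the terms from Lemma~\ref{Shallow} shows that $G$ is $g$-spread, where
\[
g(r)=c_2r_m+\big|\{j<m:2\le r_j\le L\}\big|+\sum_{j<m\,:\,r_j>L}32b(2L)^j ,
\]
and $j$ ranges over nonnegative integers. The first term is at most $\gamma r/2$. The second is at most $1$. If $r_j>L$ then $(2L)^j<r/L$, so the geometric sum is at most $64br/L\le\gamma r/2$. Hence $g(r)\le\gamma r+1$.

Lemma~\ref{SpreadBounds}(a) gives $\scol_r(G)\le2\gamma r+3\le\eps r+3$, using the same ordering for all $r$. Lemma~\ref{SpreadBounds}(b) with $s:=\lceil\sqrt{n/\gamma}\,\rceil$ shows that every $n$-vertex subgraph has treewidth at most $3\sqrt{\gamma n}+2\gamma+2\le\eps\sqrt n+3$.
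\end{proof}

\section{Small Classes and Layered Treewidth}\label{Small}

Let $\GG$ be the class of all subgraphs of the graphs given by Theorem~\ref{strong}, taking one graph for each $k\in\N$ with $\eps=1/k$. This class has unbounded twin-width. For each $\eps>0$, all but finitely many graphs in $\GG$ satisfy the two upper bounds in Theorem~\ref{strong}. Together with the inequalities in Section~\ref{Definitions}, this gives the following strengthening of Theorem~\ref{class}.

\begin{cor}
The class $\GG$ is subgraph-closed and has strong colouring numbers $o(r)$, expansion $o(r)$, and $o(\sqrt n)$ separators, but has unbounded twin-width.
\end{cor}

A class is \emph{small} if, for some constant $c$, it has at most $n!\,c^n$ graphs with vertex set $\{1,\dots,n\}$ for each $n$. Every class with polynomial expansion is small~\cite{DN10}. Thus $\GG$ is a counterexample to the Small Conjecture.

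Bounded twin-width is preserved by first-order transductions~\cite{TW1} (we do not need the definition). So the results cited in the introduction, together with Observation~\ref{ltw-tww}, rule out a wide range of possible structure theorems for graphs with small separators.

\begin{cor}
There is a subgraph-closed class with $O(\sqrt n)$ separators and linear strong colouring numbers that is not a first-order transduction of any proper minor-closed class, nor of any class with bounded layered treewidth, bounded queue-number or bounded stack-number.
\end{cor}

One question remains open here. Does every class with strong colouring numbers $O(r^{1-\eps})$, for some $\eps>0$, have bounded twin-width? Our method does not reach this range, since by (S2) it needs more than $\rho$ terminals to force a shortcut of length $\rho$.

\end{document}
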